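\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\bj}{\mathbf j}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\avg}{avg}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks

\title{Exact Rates for Totally Concave Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Totally concave regression extends concave regression to $d$ covariates, with
interactions of order up to $s$ and without tuning parameters. For $s\ge2$, Ki and
Guntuboyina bounded the risk of its least squares estimator on lattices by
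$n^{-4/5}(\log n)^{3(2s-1)/5}$. We lower the exponent of the logarithm to $(4s-3)/5$
and show that, unless the lattice is too coarse for this rate, no estimator does
better. More generally, we determine up to constants the minimax risk and the
worst-case risk of least squares, for every equally spaced lattice and every
signal-to-noise ratio. The two differ by a boundary term of order at most
$(\log n)^s/n$, which also gives the sharp adaptive rate. The same rates hold under
random designs, without the regularization that was needed before.
\end{abstract}

\section{Introduction}

It helps to begin with a single covariate. Suppose that a concave function $f^*$ on
$[0,1]$ with bounded slope is observed with Gaussian noise at $n$ equally spaced points.
The least squares estimator (LSE) over all concave functions has worst-case risk of order
$n^{-4/5}$, which is the minimax rate, and its risk is $O(n^{-1}\log n)$ when $f^*$ is
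affine \cite{GS,Chatterjee,Bellec}. Neither property requires any tuning.

Ki and Guntuboyina \cite{KG} extended this estimator to $d$ covariates through the total
concavity of Popoviciu \cite{Popoviciu}. The hinges $-(x-t)_+$, which generate the concave
functions of one variable, are replaced by products $-\prod_{k\in S}(x_k-t_k)_+$ over sets
$S$ of at most $s$ covariates. Their main theorem says that, on an equally spaced lattice
and for $2\le s\le d$, the risk of the LSE is at most of order
\begin{equation}\label{old}
 n^{-4/5}(\log n)^{3(2s-1)/5}+n^{-1}(\log n)^{(5d+6s-3)/4}.
\end{equation}
For random designs they study a regularized estimator, and obtain the rate
$n^{-4/5}(\log n)^{8(s-1)/5}$. The dimension affects these rates only through the powers
of the logarithm, so it is natural to ask what the true powers are, and whether the LSE
is minimax optimal.

Our goal is to answer both questions. We replace \eqref{old} by
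\begin{equation}\label{new}
 n^{-4/5}(\log n)^{(4s-3)/5}+n^{-1}(\log n)^{s}.
\end{equation}
The first term is the minimax rate, and the second is the risk of the LSE at $f^*=0$.
A coarse lattice can make the problem easier, and we find the exact order in that case
too. For example, on the lattice with $n^{1/d}$ points per axis, the minimax rate is the
first term of \eqref{new} if $d<5s$ and is $n^{s/d-1}$ if $d\ge5s$. The LSE attains it in
both cases. For random designs we prove \eqref{new} for the unregularized LSE, again with
matching lower bounds.

The exponent $(4s-3)/5$ is tied to the small ball problem for the Brownian sheet, which
Bilyk, Neumayer and Ullrich \cite{BNU} recently solved. Our minimax lower bound adapts a
second moment computation of theirs. Malykhin and Temlyakov \cite{MT} deduced from
\cite{BNU} the metric entropy of a periodic relative of our function class. Section
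\ref{relations} explains what we take from these works and what we add.

Section \ref{defs} recalls the function class and the estimators. Section \ref{results}
states the results, and Section \ref{relations} compares them with earlier work. The
proofs are in Appendix \ref{proofs}.

\section{Total Concavity and Least Squares Estimators}\label{defs}

Fix $1\le s\le d$ and write $[d]=\{1,\dots,d\}$. A function is \emph{multi-affine of order
$s$} if it is a linear combination of the monomials $\prod_{k\in S}x_k$ with $|S|\le s$.
The class $\F$, denoted $\F^{d,s}_{\rm TC}$ in \cite{KG}, consists of the functions
\begin{equation}\label{class}
 f(x)=p(x)-\sum_{1\le|S|\le s}\int_{[0,1)^S\setminus\{0\}}
 \prod_{k\in S}(x_k-t_k)_+\,d\nu_S(t),\qquad x\in[0,1]^d,
\end{equation}
where $p$ is multi-affine of order $s$ and the $\nu_S$ are finite nonnegative measures.
Let $V(f)$ be the sum of the masses of the $\nu_S$, and let
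$\F(V)=\{f\in\F:V(f)\le V\}$. Let $\mathcal R$ be the class of continuous functions that
are multi-affine of order $s$ on each cell of some product partition of $[0,1]^d$ into
boxes. For $f\in\mathcal R$, let $m(f)$ be the least possible number of cells.

Given data $(x^{(i)},y_i)$, $1\le i\le n$, we write $\hat f$ for any measurable choice of
a minimizer of $\sum_i(y_i-f(x^{(i)}))^2$ over $\F$. A minimizer exists by
\cite[Proposition 5]{KG}. The regularized estimator $\hat f_V$ minimizes the same
criterion over $\F(V)$.

\section{Theoretical Results}\label{results}

Throughout, $y_i=f^*(x^{(i)})+\xi_i$ with independent errors $\xi_i\sim N(0,\sigma^2)$.
We write $\ip fg_n=n^{-1}\sum_if(x^{(i)})g(x^{(i)})$, with norm $\|\cdot\|_n$, and set
\[
 \tau=\frac{nV^2}{\sigma^2},\qquad
 \kappa=\begin{cases}(4s-3)/5&\text{if }s\ge2,\\0&\text{if }s=1,\end{cases}\qquad
 \psi(V)=\Big(\frac{\sigma^2V^{1/2}}n\Big)^{4/5}[\log(2+\tau)]^\kappa .
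\]
Positive constants $c,C$ and the constants in $\asymp$ depend only on $d$ unless we say
otherwise.

\subsection{Fixed Design}\label{fixed}

Let the design be the lattice $\prod_{k=1}^d\{0,1/n_k,\dots,(n_k-1)/n_k\}$, with the axes
ordered so that $n_1\ge\dots\ge n_d\ge2$. The risk is
$R(\check f,f^*)=\E\|\check f-f^*\|_n^2$. Put
\[
 m_k=\lfloor\log_2n_k\rfloor,\qquad D=\prod_{k=1}^s(1+m_k)\le C(\log n)^s .
\]

\begin{theorem}\label{thm:main}
For every $V\ge0$ and $f^*\in\F(V)$,
\begin{equation}\label{main}
 R(\hat f,f^*)\le C\psi(V)+C\frac{\sigma^2D}n .
\end{equation}
At $f^*=0$ the risk is at least $c\sigma^2D/n$. If $n_s\ge\tau^\eta$ and
$n_1\cdots n_s\ge\tau^{1/5+\eta}$ for some $\eta>0$, then every estimator has worst-case
risk at least $c_{d,\eta}\,\psi(V)$ over $\F(V)$.
\end{theorem}

The bound \eqref{main} also holds under the exact hypotheses of \cite[Theorem 1]{KG},
with their $V_{\rm design}(f^*)$ in place of $V$; see the end of Appendix \ref{pf:local}.

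The conditions on the lattice in the last claim can be removed, at the price of a less
explicit rate. Let $M=m_1+\dots+m_s$. For $0\le\ell\le M$ define
\[
 w_k(\ell)=1+\min(m_k,\ell,M-\ell),\qquad J_\ell=\prod_{k=2}^sw_k(\ell),\qquad
 \Lambda_\ell=w_2(\ell),
\]
with $J_\ell=\Lambda_\ell=1$ when $s=1$, and put
\[
 N_\ell=2^\ell J_\ell,\qquad \epsilon_\ell=2^{-2\ell}\Lambda_\ell^{1/2}.
\]
Roughly, $N_\ell$ is the number of parameters needed to describe a member of $\F(1)$ to
accuracy $\epsilon_\ell$. Let $\ell(V)$ be the least $\ell$ with
$N_\ell\ge\tau\epsilon_\ell^2$, or $M$ if there is none, and let $N(V)=N_{\ell(V)}$.

\begin{theorem}\label{thm:all}
For every lattice, every $V\ge0$ and every $\sigma>0$,
\[
 \inf_{\check f}\sup_{f^*\in\F(V)}R(\check f,f^*)
 \asymp\sup_{f^*\in\F(V)}R(\hat f_V,f^*)\asymp\frac{\sigma^2}nN(V),
 \qquad
 \sup_{f^*\in\F(V)}R(\hat f,f^*)\asymp\frac{\sigma^2}n\big(N(V)+D\big).
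\]
\end{theorem}

Thus the LSE is minimax optimal precisely when $D=O(N(V))$. For fixed $V,\sigma>0$ and
$n_k=n^{1/d}$, Theorem \ref{thm:main} gives the rate when $d<5s$. When $d\ge5s$, the
inequality $N_\ell\ge\tau\epsilon_\ell^2$ implies
$2^{5\ell}(1+M-\ell)^s\ge\tau\ge(V/\sigma)^22^{5M}$. Hence $M-\ell(V)$ stays bounded and
$N(V)$ has order $n^{s/d}$, as claimed in the introduction.

The next result covers misspecification and adaptation.

\begin{theorem}\label{thm:oracle}
For every function $f^*$,
\begin{align*}
 R(\hat f,f^*)&\le\inf_{f\in\F}\Big\{\|f-f^*\|_n^2+C\frac{\sigma^2}n\big(N(V(f))+D\big)\Big\},\\
 R(\hat f,f^*)&\le\inf_{f\in\F\cap\mathcal R}\Big\{\|f-f^*\|_n^2+C\,m(f)\frac{\sigma^2D}n\Big\}.
\end{align*}
\end{theorem}

The second inequality replaces the factor $(\log n)^{(5d+6s-3)/4}$ in
\cite[Theorems 2 and 3]{KG} by $D$. The case $f^*=0$ shows that $D$ cannot be reduced.

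\subsection{Random Design}\label{random}

Now let the $x^{(i)}$ be i.i.d.\ and independent of the errors, with a density $p_0$ on
$[0,1]^d$ such that $\beta^{-1}\le p_0\le\beta$. Write $\|g\|_{p_0}^2=\int g^2p_0$.
A bound in this norm cannot hold for every LSE, because we may subtract from $\hat f$ an
arbitrarily large hinge that vanishes at all design points. We therefore fix $K\ge1$ and
also consider the truncation $\tilde f$ of $\hat f$ to $[-K\sigma,K\sigma]$. Constants in
this subsection depend on $d$, $\beta$ and $K$.

\begin{theorem}\label{thm:random}
Let $V\le K\sigma$ and $f^*\in\F(V)$. Then
\[
 \E\|\hat f-f^*\|_n^2\le C\psi(V)+C\frac{\sigma^2}n(\log en)^s .
\]
If also $\|f^*\|_\infty\le K\sigma$, the same bound holds for
$\E\|\tilde f-f^*\|_{p_0}^2$. Over the class of these bounded $f^*$, every estimator
$\check f$ has $\sup_{f^*}\E\|\check f-f^*\|_{p_0}^2\ge c\,\psi(V)$.
\end{theorem}

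\begin{theorem}\label{thm:randomadapt}
If $f^*\in\F\cap\mathcal R$, then
$\E\|\hat f-f^*\|_n^2\le C\,m(f^*)\sigma^2(\log en)^s/n$. If also
$\|f^*\|_\infty\le K\sigma$, the same bound holds for $\E\|\tilde f-f^*\|_{p_0}^2$.
At $f^*=0$ we have $\E\|\hat f\|_n^2\ge c\sigma^2(\log en)^s/n$.
\end{theorem}

Some assumption on the design is necessary when $s\ge2$. If $d=2$ and the design points
are distinct interior points on the line $x_1+x_2=1$, each of them can be isolated by one
product of hinges, and the LSE interpolates the data.

\section{Relations to \cite{KG}, \cite{BNU} and \cite{MT}}\label{relations}

Our upper bounds keep one idea from \cite{KG}, which also appears in
\cite{Chatterjee,FGS}: the domain is cut into boxes that shrink dyadically towards the
boundary, and the shape constraint gives smoothness on each box. We bound this smoothness
by the error near the box, rather than by the global error, and we treat each set of at
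most $s$ covariates separately. Together these changes give the boundary term $D$. On each
box we split the noise by a projection, in the spirit of \cite{WSST,OvdG}, using a
discrete version of Alpert's wavelets \cite{Alpert}. ANOVA decompositions are used for
related penalized estimators in \cite{OvdG}. A random design contains no product grids,
so divided differences cannot be read off the data. Lemma \ref{lem:scatter} overcomes
this, and it is what lets us drop the regularization.

For periodic functions of $s\ge2$ variables whose mixed derivative of order $(2,\dots,2)$
is bounded in $L^1$, the $L^2$ metric entropy has order
$\epsilon^{-1/2}(\log1/\epsilon)^{s-3/4}$. This is due to Kashin and Temlyakov \cite{KT}
for $s=2$. For general $s$ it was obtained in \cite{MT}, by duality from the upper bound
of Belinsky \cite{Belinsky} and the lower bound of \cite{BNU}. This entropy predicts the
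exponent $(4s-3)/5$, and we do not claim it as new. It does not cover an unbounded cone,
or a lattice that cuts off some of the scales, so we prove the versions we need directly.
In \cite{BNU}, the variance of an exponential average of a Gaussian field is bounded by
grouping pairs of points according to their smallest common dyadic box. Lemma
\ref{lem:pack} applies this computation to a vector-valued average. The exponential
weights, a finite form of Kahane's multiplicative chaos \cite{Kahane}, then serve as the
measures in \eqref{class}. The passage from a global to a local packing follows Yang and
Barron \cite{YB}.

Our analysis of $\hat f_V$ on lattices does not use the sign of the measures. Hence the
MARS-LASSO estimator of \cite{KFG}, whose published lattice bound also has the exponent
$3(2s-1)/5$, has worst-case risk of order $\sigma^2N(V)/n$ on equally spaced lattices and
is minimax optimal there.

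We assume Gaussian errors and a design density bounded below. The random design results
of \cite{KG} for $\hat f_V$ allow heavier tails, and one of them needs no lower bound on
the density, so ours do not contain them. We also do not determine how the constants grow
with $d$.

\appendix
\section{Proofs}\label{proofs}

We first collect some notation and elementary facts.

A \emph{grid} is a product of axes of the form $\{0,1/b,\dots,(b-1)/b\}$, $b\ge1$. On a
grid, $\ip\cdot\cdot$ and $\|\cdot\|$ refer to the uniform probability measure. A random
vector $\zeta$ is \emph{standard Gaussian} if $\ip\zeta g\sim N(0,\|g\|^2)$ for all $g$.
For the design lattice, $\zeta=\sqrt n\,\xi/\sigma$ is standard Gaussian.

On a grid or unit cube with coordinates indexed by $S$, put
\[
 h_t(x)=\prod_{k\in S}(x_k-t_k)_+,\qquad t\in[-1,1]^S,
\]
and let $\|g\|_*$ be the least total variation of a signed measure $\mu$ with
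$g=\int h_t\,d\mu(t)$. The sup norm and the Lipschitz constant of $g$ are at most
$C\|g\|_*$. Since $1=(x+1)-x$, adding a dummy variable changes $\|g\|_*$ by a bounded
factor at most. For multi-affine functions, the sup norm, the $L^2$ norm and $\|\cdot\|_*$
are comparable. Norms on a sub-box are computed after rescaling it to a grid or a unit
cube. Restricting to a sub-box and rescaling preserves $\F$, because each hinge becomes a
nonnegative combination of a hinge and a constant.

Fix a product probability measure, and let $g_S$ be the average of $g$ over the
coordinates outside $S$. If $g$ is a sum of functions of at most $s$ variables, its ANOVA
components of order greater than $s$ vanish. Hence
\begin{equation}\label{anova}
 g=\sum_{|T|\le s}\sum_{S\subseteq T}(-1)^{|T\setminus S|}g_S=\sum_{|S|\le s}c_Sg_S,
 \qquad |c_S|\le C .
\end{equation}

Let $\check f$ be the LSE over a convex class containing $f_0$, and let $g=\check f-f_0$.
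Optimality gives $\|\check f-f^*\|_n^2\le\|f_0-f^*\|_n^2+2\ip\xi g_n-\|g\|_n^2$, as in
\cite{Bellec}. Therefore, for $a,a'\ge0$,
\begin{equation}\label{basic}
 \ip\xi g_n\le a(\|g\|_n+a')\quad\Longrightarrow\quad
 \|\check f-f^*\|_n^2\le\|f_0-f^*\|_n^2+2a^2+a'^2 .
\end{equation}

Finally, each $w_k$ is $1$-Lipschitz and at least $1$. So $\epsilon_\ell\le1$, and for
$0\le p,\ell\le M$,
\begin{equation}\label{slow}
 J_p\le(1+|p-\ell|)^{s-1}J_\ell,\qquad \Lambda_p\le(1+|p-\ell|)\Lambda_\ell .
\end{equation}

\subsection{Proofs of Theorems in Section \ref{fixed}}

We use three lemmas, proved in Appendix \ref{pf:lemmas}. Lemmas \ref{lem:split} and
\ref{lem:local} and Proposition \ref{prop:fixed} remain valid if some $n_k$ equal $1$.

\begin{lemma}\label{lem:split}
Consider a grid with at most $s$ axes, the $k$th of which has at most $n_k$ points. Let
$\zeta$ be standard Gaussian on it, and let $0\le\ell\le M$.
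\begin{enumerate}
\item[(a)] There is a random variable $A$ with $\E A^2\le CN_\ell$ such that
$|\ip\zeta g|\le A(\|g\|+\epsilon_\ell\|g\|_*)$ for all $g$.
\item[(b)] The set $\{\|g\|_*\le1\}$ is covered by $\exp(CN_\ell)$ balls of radius
$\epsilon_\ell$ in the norm $\|\cdot\|$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:pack}
If $C\le\ell\le M-s$, there is a set $\Theta\subseteq\F(1)$ with
$\log|\Theta|\ge cN_\ell$, whose members satisfy $\|f\|_\infty\le1$ and $\|f\|_*\le C$,
such that $c\epsilon_\ell\le\|f-f'\|_n\le C\epsilon_\ell$ for distinct $f,f'\in\Theta$.
\end{lemma}

\begin{lemma}\label{lem:local}
For $|S|\le s$, the lattice formed by the axes in $S$ can be partitioned into at most $CD$
boxes $Q$, whose relative sizes $\pi_Q$ satisfy $\sum_Q\pi_Q^\alpha\le C_{d,\alpha}$ for
all $\alpha>0$, with the following property. For $f,f_0\in\F$ and $g=f-f_0$, there are
numbers $\omega_Q$ with
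\[
 \sum_Q\pi_Q\omega_Q^2\le C\|g\|_n^2,\qquad \|g_S\|_Q\le\omega_Q,\qquad
 \|g_S\|_{*,Q}\le C\big(\omega_Q+V(f_0)\big).
\]
Here $g_S$ is defined by the uniform measure on the design.
\end{lemma}

\begin{proposition}\label{prop:fixed}
For $0\le\ell\le M$ there is a random variable $A$ with $\E A^2\le C(N_\ell+D)$ such that,
for all $f,f_0\in\F$,
\[
 |\ip\xi{f-f_0}_n|\le\sigma n^{-1/2}A\big(\|f-f_0\|_n+\epsilon_\ell V(f_0)\big).
\]
\end{proposition}

\begin{proof}
Let $g=f-f_0$. By \eqref{anova} it suffices to bound $\ip\zeta{g_S}_n$ for one $S$. For a
box $Q$ of Lemma \ref{lem:local}, set
$\ell_Q=\max(0,\ell-\lfloor\frac18\log_2(1/\pi_Q)\rfloor)$. By \eqref{slow},
\[
 N_{\ell_Q}\le1+CN_\ell\,\pi_Q^{1/16},\qquad
 \epsilon_{\ell_Q}^2\le2^{5(\ell-\ell_Q)}\epsilon_\ell^2\le\pi_Q^{-5/8}\epsilon_\ell^2 .
\]
The functional $h\mapsto\pi_Q^{-1/2}\ip\zeta{\ind_Qh}_n$ defines a standard Gaussian vector
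on $Q$. Apply Lemma \ref{lem:split}(a) to it at level $\ell_Q$, and call the resulting
variable $A_Q$. Lemma \ref{lem:local} and Cauchy--Schwarz give
\[
 |\ip\zeta{g_S}_n|\le C\sum_QA_Q\pi_Q^{1/2}\big(\omega_Q+\epsilon_{\ell_Q}V(f_0)\big)
 \le C\Big(\sum_QA_Q^2\Big)^{1/2}\big(\|g\|_n+\epsilon_\ell V(f_0)\big).
\]
Finally, $\sum_Q\E A_Q^2\le C\sum_QN_{\ell_Q}\le C(N_\ell+D)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:oracle}}\label{pf:oracle}

Fix $f\in\F$, and let $V=V(f)$ and $\ell=\ell(V)$. If $N_\ell\ge\tau\epsilon_\ell^2$, then
$V^2\epsilon_\ell^2\le\sigma^2N_\ell/n$, and the first inequality follows from Proposition
\ref{prop:fixed} and \eqref{basic}. Otherwise $\ell=M$. On the design, the span of $\F$
has dimension at most $Cn_1\cdots n_s\le CN_M$. We then use \eqref{basic} with $a'=0$ and
with $a$ equal to the norm of the projection of $\xi$ on this span.

Now let $f\in\F\cap\mathcal R$ and $g=\hat f-f$. The cells of $f$, taken half-open, split
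the design into at most $m(f)$ lattices $B$. On each of them, $g$ agrees after rescaling
with a member of $\F$. Proposition \ref{prop:fixed}, with $f_0=0$ and $\ell=0$, gives
\begin{equation}\label{cells}
 \Big|\sum_{x^{(i)}\in B}\xi_ig(x^{(i)})\Big|
 \le\sigma A_B\Big(\sum_{x^{(i)}\in B}g(x^{(i)})^2\Big)^{1/2}
\end{equation}
with $\E A_B^2\le CD$. Sum over $B$, use Cauchy--Schwarz, and apply \eqref{basic} with
$a^2=\sigma^2\sum_BA_B^2/n$ and $a'=0$. \qed

\subsubsection{Proof of Theorem \ref{thm:all}}\label{pf:all}

\noindent\textbf{Step 1: Upper bounds.}
The bound for $\hat f$ is contained in Theorem \ref{thm:oracle}; its proof applies with
any $V\ge V(f^*)$. For $\hat f_V$, let $g=\hat f_V-f^*$, and let $p$ be the projection of
$g$ on the multi-affine functions of order $s$. Since $g$ differs from such a function by
a function of $\|\cdot\|_*$-norm at most $CV$, we have $\|g-p\|_*\le CV$. Apply
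\eqref{anova} and Lemma \ref{lem:split}(a) to $g-p$, and note that $p$ lies in a fixed
space of bounded dimension. We obtain $|\ip\zeta g_n|\le A(\|g\|_n+\epsilon_\ell V)$ with
$\E A^2\le CN_\ell$. As in Appendix \ref{pf:oracle}, this gives
$R(\hat f_V,f^*)\le C\sigma^2N(V)/n$.

\smallskip\noindent\textbf{Step 2: The minimax lower bound.}
Two constant functions at distance $\sigma/\sqrt n$ give the lower bound $c\sigma^2/n$.
So we may assume that $N(V)$, and hence $\ell(V)$, exceeds a large constant. Let
$\ell=\min(\ell(V)-1,M-s)$. Then $\ell(V)-s\le\ell<\ell(V)$, so $N_\ell\asymp N(V)$ by
\eqref{slow}, and $N_\ell<\tau\epsilon_\ell^2$. Take $\Theta$ from Lemma \ref{lem:pack} and
multiply it by $\alpha=c_1\sigma\sqrt{N_\ell/n}/\epsilon_\ell$ with $c_1\le1$. Since
$\alpha\le V$, we have $\alpha\Theta\subseteq\F(V)$. The Kullback--Leibler divergences
between its members are at most $Cc_1^2N_\ell$, which is below $\frac14\log|\Theta|$ for
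small $c_1$. Fano's inequality bounds the minimax risk below by
$c\alpha^2\epsilon_\ell^2\ge c\sigma^2N(V)/n$.

\smallskip\noindent\textbf{Step 3: The risk of $\hat f$ at $f^*=0$.}
For $k\le s$ and $1\le r\le m_k$, let
$\phi_{k,r}(x)=2^{3r/2}(x_k-u_k+2^{-r})_+$, where $u_k=1-1/n_k$. Then
$\|\phi_{k,r}\|_n\ge c$. Also $\phi_{k,r}\le2^{r/2}$ on the design, and its mean is at most
$C2^{-r/2}$. Hence $\ip{\phi_{k,r}}{\phi_{k,r'}}_n\le C2^{-|r-r'|/2}$. Let $\Phi$ be the set
of products $\prod_{k\le s}\phi_{k,r_k}$, so that $|\Phi|\asymp D$, and put
\[
 \theta=-\sum_{\phi\in\Phi}\ind\{\ip\xi\phi_n<0\}\,\phi\in\F .
\]
All the $\phi$ are nonnegative, so $\E\|\theta\|_n^2\le\E\|\sum_\phi\phi\|_n^2\le C|\Phi|$.
Moreover,
\[
 \E\ip\xi\theta_n=\frac{\sigma}{\sqrt{2\pi n}}\sum_{\phi\in\Phi}\E\|\phi\|_n
 \ge\frac{c\sigma|\Phi|}{\sqrt n}.
\]
Since $\hat f$ is the projection of $\xi$ on a convex cone containing $\theta$, we have
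$\ip\xi\theta_n\le\|\hat f\|_n\|\theta\|_n$. Cauchy--Schwarz now gives
$\E\|\hat f\|_n^2\ge c\sigma^2|\Phi|/n$. With Step 2, this proves the lower bound for
$\hat f$. \qed

\subsubsection{Proof of Theorem \ref{thm:main}}

The claim at $f^*=0$ is Step 3 above. For the rest, note that
$\psi(V)=\sigma^2n^{-1}\tau^{1/5}[\log(2+\tau)]^\kappa$ and
\begin{equation}\label{identity}
 N_p=(N_p/\epsilon_p^2)^{1/5}J_p^{4/5}\Lambda_p^{1/5},\qquad
 N_p/\epsilon_p^2=2^{5p}J_p/\Lambda_p\ge2^{5p}.
\end{equation}
If $\ell(V)=0$, then $N(V)=1\le D$. Otherwise $p=\ell(V)-1$ satisfies
$N_p/\epsilon_p^2<\tau$. Then $p\le\log_2\tau$ and
$N(V)\le CN_p\le C\tau^{1/5}(1+p)^\kappa$. So \eqref{main} follows from Theorem
\ref{thm:all}.

For the last claim we may assume that $\tau$ is large, because $N(V)\ge1$. The assumptions
give $m_s\ge\eta\log_2\tau-1$ and $M\ge(\frac15+\eta)\log_2\tau-s$. By \eqref{identity},
$\ell=\ell(V)$ satisfies $\ell\le\frac15\log_2\tau+1$ and $N_\ell/\epsilon_\ell^2\ge\tau$.
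The latter forces $\ell\ge c\log\tau$. Thus $w_k(\ell)\ge c_{d,\eta}\log\tau$ for all
$k\le s$, and \eqref{identity} gives $N(V)\ge c_{d,\eta}\tau^{1/5}(\log\tau)^\kappa$. \qed

\subsection{Proofs of Theorems in Section \ref{random}}

Here $\|\cdot\|_2$ is the Lebesgue $L^2$ norm on the unit cube, $|\cdot|$ is volume, and
$\mathcal N$ denotes a covering number. For $0<\delta\le1$ let
\[
 H(\delta)=\delta^{-1/2}[\log(e/\delta)]^{5\kappa/4}.
\]
For $m\ge1$, let $\rho_m\in(0,1]$ solve $H(\rho)=m\rho^2$. Then
$H(\rho_m)\asymp m^{1/5}(\log em)^\kappa$, and $\rho_m\le(n/m)^{2/5}\rho_n$ for $m\le n$.
Let $\G$ be the set of $h$ on $[0,1]^d$ with $\|h\|_*\le1$ that are sums of functions of at
most $s$ variables, and let $\G_\delta=\{h\in\G:\|h\|_2\le\delta\}$. The next two lemmas are
proved in Appendix \ref{pf:lemmas}.

\begin{lemma}\label{lem:entropy}
We have $\log\mathcal N(\epsilon,\G,\|\cdot\|_2)\le CH(\epsilon)$ for $\epsilon\le1$, and
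$\int_0^\infty\log\mathcal N(\epsilon,\G,\|\cdot\|_\infty)\,d\epsilon\le C$.
\end{lemma}

\begin{lemma}\label{lem:scatter}
There is $\eta=\eta(d)>0$ with the following property. Let $B$ be a box whose concentric
fivefold dilate $B^*$ lies in $[0,1]^d$. Divide $B^*$ into translates of $\eta B$, and let
$X$ contain a point from each of them. Then, for all $f,f_0\in\F$,
\[
 \|f-f_0\|_{*,B}\le C\Big(\max_X|f-f_0|+V(f_0)\Big).
\]
\end{lemma}

We also use \cite[Theorem 3.5]{Dirksen}, with the chaining functionals bounded by entropy
integrals. Suppose that a separable process $Z$ on $T$ vanishes at some point, and that for
two metrics $d_1,d_2$ and all $u\ge0$,
\[
 \P\{|Z(h)-Z(h')|>\sqrt u\,d_2(h,h')+u\,d_1(h,h')\}\le2e^{-u}.
\]
Then for $u\ge1$, with probability at least $1-e^{-u}$,
\[
 \sup_T|Z|\le C\sum_{a=1,2}\Big(\int_0^\infty[\log\mathcal N(\epsilon,T,d_a)]^{1/a}d\epsilon
 +u^{1/a}\operatorname{diam}(T,d_a)\Big).
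\]
Take $0\in T\subseteq\G_\delta$, $Z(0)=0$, $d_2=C\|\cdot\|_2/\sqrt m$ and
$d_1=C\|\cdot\|_\infty/m$, where $\rho_m\le\delta\le1$. Since $H(\delta)\le m\delta^2$,
Lemma \ref{lem:entropy} gives
\begin{equation}\label{chain}
 \P\Big\{\sup_T|Z|>Cv\delta\sqrt{H(\delta)/m}\Big\}\le e^{-vH(\delta)},\qquad v\ge1 .
\end{equation}

\begin{proposition}\label{prop:random}
Let $\rho_n\le\delta\le1$. There are a random variable $A$ and a set $G\subseteq[0,1]^d$,
the latter depending only on the design, with
\[
 \E A^2\le C\big(H(\delta)+(\log en)^s\big),\qquad \E|G^c|\le C(\log en)^{s-1}/n,
\]
such that for all $f,f_0\in\F$ and $g=f-f_0$,
\[
 |\ip\xi g_n|\le\sigma n^{-1/2}A\big(\|g\|_n+\delta V(f_0)\big),\qquad
 \int_Gg^2\le C\big(\|g\|_n^2+\delta^2V(f_0)^2\big).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: Good boxes.}
Cut each interval $[2^{-r-1},2^{-r})$, $r\ge1$, and its reflection about $1/2$ into four
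equal parts. The fivefold dilates of these parts lie in $[0,1]$ and have bounded overlap.
Fix one part $I_0$, and define $g_S$ by averaging over $I_0$ in each coordinate outside
$S$. For $|S|\le s$, let $Q$ range over products of parts indexed by $S$, with $|Q|=1$ if
$S$ is empty. Put $B=Q\times I_0^{[d]\setminus S}$ and $n_Q=n|Q|$. Call $Q$ \emph{good} if
$n_Q$ exceeds a large constant and the following two conditions hold.
\begin{enumerate}
\item[(i)] Each of the translates of $\eta B$ in Lemma \ref{lem:scatter} contains at least
$cn_Q$ design points.
\item[(ii)] For all $h\in\G$, viewed as functions on $B$,
$\;\|h\|_2^2\le Cn_Q^{-1}\sum_{x^{(i)}\in B}h(x^{(i)})^2+C\rho_{n_Q}^2\|h\|_*^2$.
\end{enumerate}
By Chernoff's bound, (i) fails with probability at most $Ce^{-cn_Q}$. For (ii), let $Z(h)$
be $n_Q^{-1}\sum_{x^{(i)}\in B}h(x^{(i)})^2$ minus its mean, and note that the mean is at
least $c\|h\|_2^2$. As $|h^2-h'^2|\le C|h-h'|$, Bernstein's inequality verifies the
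hypothesis of \eqref{chain} with $m=n_Q$. Use the radius $\delta'=C_1\rho_{n_Q}\le1$ and
$v=1$. Outside an event of probability $e^{-H(\delta')}$, we get
$|Z|\le(C/C_1)\delta'^2$ on $\G_{\delta'}$. For large $C_1$ this proves (ii) when
$\|h\|_2=\delta'$, and by scaling whenever $\|h\|_2\ge\delta'\|h\|_*$. For the other $h$,
(ii) is trivial. Thus, for every $Q$,
\[
 \P\{Q\text{ is not good}\}\le C\exp(-cn_Q^{1/6}).
\]

Let $G$ be the set of $x$ such that, for every $|S|\le s$, the point $(x_k)_{k\in S}$ lies
in a good box. At most $C(1+p)^{s-1}$ boxes have volume $2^{-p}$. Hence
\[
 \sum_Qn_Q\exp(-cn_Q^{1/6})\le C(\log en)^{s-1},
\]
which bounds $n\E|G^c|$. The same sum bounds the expected number of design points outside
$G$. To see this, use Cauchy--Schwarz for boxes with $n_Q\ge1$, and bound the expected
number of points over any other box by $\beta n_Q$.

\smallskip\noindent\textbf{Step 2: Norms on a good box.}
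Let $V=V(f_0)$ and $\omega_Q^2=n_Q^{-1}\sum_{x^{(i)}\in B^*}g(x^{(i)})^2$. Bounded overlap
gives $\sum_Q|Q|\omega_Q^2\le C\|g\|_n^2$. Put $\delta_Q=\min(1,\delta|Q|^{-2/5})$, so that
$\delta_Q\ge\rho_{n_Q}$ and $\sum_Q|Q|\delta_Q^2\le C\delta^2$. In each translate in (i),
choose the design point where $|g|$ is smallest. Lemma \ref{lem:scatter} gives
$\|g\|_{*,B}\le C(\omega_Q+V)$, and then (ii) gives
$\|g\|_{2,B}\le C(\omega_Q+\delta_QV)$. Averaging over the coordinates outside $S$,
\begin{equation}\label{goodnorm}
 \|g_S\|_{2,Q}+\delta_Q\|g_S\|_{*,Q}\le C(\omega_Q+\delta_QV).
\end{equation}
Square, multiply by $|Q|$ and sum. With \eqref{anova}, this proves the bound on
$\int_Gg^2$.

\smallskip\noindent\textbf{Step 3: The noise.}
Let $n_Q\ge1$. For $h\in\G$ depending only on the coordinates in $S$, viewed as a function
on $Q$, put
\[
 Z_Q(h)=\frac1{\sigma n_Q}\sum_i\xi_i\ind\{x^{(i)}\in G\}(\ind_Qh)(x^{(i)}).
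\]
Without the indicator of $G$, Bernstein's inequality and \eqref{chain} show that
\[
 \E\sup_{h\in\G_{\delta_Q}}Z_Q(h)^2\le C\delta_Q^2H(\delta_Q)/n_Q .
\]
Inserting the indicator amounts to taking a conditional expectation, given the design and
the errors at the points of $G$. By Jensen's inequality the bound persists. By homogeneity,
\[
 |Z_Q(h)|\le A_Qn_Q^{-1/2}(\|h\|_2+\delta_Q\|h\|_*),\qquad
 \E A_Q^2\le CH(\delta_Q)\le C\big(1+H(\delta)|Q|^{1/5}\big).
\]
Now \eqref{anova} and \eqref{goodnorm} give
\[
 |\ip\xi g_n|\le\frac{C\sigma}{\sqrt n}\sum_{|S|\le s}\ \sum_{Q\text{ good}}
 A_Q|Q|^{1/2}(\omega_Q+\delta_QV)
 +\frac1{\sqrt n}\Big(\sum_{x^{(i)}\notin G}\xi_i^2\Big)^{1/2}\|g\|_n .
\]
At most $C(\log en)^s$ boxes have $n_Q\ge1$, and $\sum_Q|Q|^{1/5}\le C$. Cauchy--Schwarz
and Step 1 complete the proof.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:random}}

Let $m=\max(1,\min(\tau,n))$ and $\delta=\rho_m$. Since $\tau\le K^2n$, we have
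$V^2\delta^2\le C\sigma^2H(\delta)/n$, and this is at most $C\psi(V)+C\sigma^2/n$.
Proposition \ref{prop:random} and \eqref{basic} give the first bound. If
$\|f^*\|_\infty\le K\sigma$, truncation does not increase the error at any point, so
\begin{equation}\label{trunc}
 \|\tilde f-f^*\|_{p_0}^2\le\beta\int_G(\hat f-f^*)^2+4\beta K^2\sigma^2|G^c| .
\end{equation}
The second bound now follows from Proposition \ref{prop:random}.

For the lower bound, bounded $\tau$ is handled by two constant functions. For large $\tau$,
take an auxiliary lattice with a very large common side, and let $\ell$ be one less than
its value of $\ell(V)$. Then $N_\ell<\tau\epsilon_\ell^2$, and the proof of Theorem
\ref{thm:main} shows that $N_\ell\asymp\tau^{1/5}(\log\tau)^\kappa$. The functions in Lemma
\ref{lem:pack} are uniformly Lipschitz. So, once the lattice is fine enough, their distances
in $\|\cdot\|_{p_0}$ also have order $\epsilon_\ell$. Step 2 of Appendix \ref{pf:all} now
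applies without change, and the functions it uses are bounded by $V\le K\sigma$. \qed

\subsubsection{Proof of Theorem \ref{thm:randomadapt}}

Condition on the cell of $f^*$ in which each design point falls. After rescaling, the $n_B$
points in a cell $B$ are i.i.d.\ with density between $\beta^{-2}$ and $\beta^2$, and
$g=\hat f-f^*$ belongs to $\F$. Apply Proposition \ref{prop:random} on $B$ with $f_0=0$ and
$\delta=1$. This gives \eqref{cells} with $\E A_B^2\le C(\log en)^s$, and the first bound
follows as before.

When $n_B\ge n|B|/(2\beta)$, the same proposition and \eqref{trunc}, applied on $B$, bound
$\int_B(\tilde f-f^*)^2p_0$ by $Cn^{-1}\sum_{x^{(i)}\in B}g(x^{(i)})^2$ plus a term with
conditional mean at most $C\sigma^2(\log en)^{s-1}/n$. The opposite event contributes at
most $C\sigma^2|B|e^{-cn|B|}\le C\sigma^2/n$ to the mean. Summing over $B$ proves the second
bound.

For the last claim, repeat Step 3 of Appendix \ref{pf:all} with $u_k=1$ and
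$0\le r\le(\log_2n)/s$. The bound $\E\|\sum_\phi\phi\|_n^2\le C|\Phi|$ follows from
$p_0\le\beta$. The product $\phi$ with indices $(r_k)$ is at least $cv^{-1/2}$ on a box of
volume $v=2^{-s-\sum r_k}\ge c/n$. The number $Y$ of design points in this box is binomial
with mean at least $cnv\ge c$, so $\E\sqrt Y\ge c\sqrt{nv}$. Hence $\E\|\phi\|_n\ge c$, and
the rest of the argument is unchanged. \qed

\subsection{Proofs of Lemmas}\label{pf:lemmas}

We begin with the multiscale decomposition used in Lemmas \ref{lem:split}, \ref{lem:pack}
and \ref{lem:entropy}. Take one axis with $b$ points, and let $m=\lfloor\log_2b\rfloor$.
Bisect it repeatedly, as evenly as possible. Generation $j\le m$ then consists of $2^j$
intervals, each with $\lfloor b2^{-j}\rfloor$ or $\lceil b2^{-j}\rceil$ points. Let $E_j$ be
the space of functions that are affine on each of them. Every function lies in $E_m$. Let
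$P_0$ be the orthogonal projection on $E_0$, and $P_j$ the one on $E_j\ominus E_{j-1}$.

Call the intervals of generation $\max(j-1,0)$ the \emph{$j$-blocks}. Then $P_j$ is a sum of
projections of rank at most $2$, one supported on each $j$-block. For $j\ge1$, the hinge
$h_t$ is affine on all $j$-blocks except possibly the one whose span contains $t$. On that
block it varies by at most $C2^{-j}$. Similarly, $\partial_th_t$ is constant on all
$j$-blocks but at most one. Hence, for all $j\ge0$,
\begin{equation}\label{hinge}
 \|P_jh_t\|\le C2^{-3j/2},\qquad \|P_j(h_t-h_{t'})\|\le C2^{-j/2}|t-t'| .
\end{equation}
Conversely, with $\avg_t$ denoting the average over grid points $t$,
\begin{equation}\label{nondeg}
 \avg_t\|P_jh_t\|^2\ge c2^{-3j}\qquad\text{for }0\le j\le m-1 .
\end{equation}
For $j=0$, this holds because the average of $h_t(x)$ over $t$ and $x$ is at least $c$. For
$j\ge1$, a $j$-block $I$ has $q\ge4$ points, and $\sum_{t\in I}h_t$ equals $bx^2/2$ plus an
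affine function on $I$. On $q$ consecutive integers, the residual sum of squares of $i^2$
after an affine fit is $F(q)=q(q^2-1)(q^2-4)/180$, and
$F(q)-F(\lfloor q/2\rfloor)-F(\lceil q/2\rceil)\ge cq^5$. Thus
$\|P_j\sum_{t\in I}h_t\|^2\ge cq^5/b^3$, and Cauchy--Schwarz gives \eqref{nondeg}.

On a product grid, let $P_\bj=\bigotimes_kP_{j_k}$ and $|\bj|=\sum_kj_k$. These projections
are mutually orthogonal, sum to the identity, and have rank at most $C2^{|\bj|}$. Let
\[
 \J_\ell=\Big\{\bj\in\prod_{k\le s}\{0,\dots,m_k\}:|\bj|=\ell\Big\}.
\]
On $\J_\ell$ we have $\max(0,m_k-M+\ell)\le j_k\le\min(m_k,\ell)$, so $j_k$ takes at most
$w_k(\ell)$ values. Also, $j_1$ is determined by the other coordinates. Hence
$|\J_\ell|\le J_\ell$, and every coordinate varies by at most $s\Lambda_\ell$ over $\J_\ell$.

We also have $|\J_\ell|\ge cJ_\ell$. If $\ell\le m_1$, we may choose each $j_k$, $k\ge2$,
freely between $0$ and $\min(m_k,\ell)/s$, which proves the claim. The sequence $|\J_\ell|$
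is a convolution of symmetric unimodal sequences, so it is symmetric and unimodal. For
$m_1<\ell\le M/2$, therefore, $|\J_\ell|\ge|\J_{m_1}|\ge c\prod_{k=2}^s(1+m_k)\ge cJ_\ell$.
Symmetry covers $\ell>M/2$.

\subsubsection{Proof of Lemma \ref{lem:split}}

(a) Let $\Pi_p=\sum_{|\bj|=p}P_\bj$. The indices in this sum, padded with zeros, form a
subset of $\J_p$. So $\Pi_p$ has rank at most $CN_p$. Fix $p>\ell$ with $\Pi_p\ne0$, and let
$a_k$ be the least value of $j_k$ in the sum. Call a product of $a_k$-blocks a \emph{cell}.
Then $\Pi_p$ is the orthogonal sum of projections $\Pi_{p,I}$, one supported on each cell
$I$. For each $t$, at most one of the vectors $\Pi_{p,I}h_t$ is nonzero.

Put $v_p=2^{-3p/2}J_p^{1/2}$. By \eqref{hinge} and orthogonality,
\[
 \|\Pi_ph_t\|\le Cv_p,\qquad
 \|\Pi_p(h_t-h_{t'})\|\le Cv_p\sum_k2^{a_k+s\Lambda_p}|t_k-t_k'| .
\]
For a fixed cell, the $t$ with $\Pi_{p,I}h_t\ne0$ lie in a box with sides at most
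$C2^{-a_k}$. So for $0<u\le1$, the set $\{\Pi_{p,I}h_t\}$ is covered by
$(C2^{s\Lambda_p}/u)^s$ balls of radius $uv_p$. Let $X_I=\sup_t|\ip\zeta{\Pi_{p,I}h_t}|$.
Dudley's bound gives $\E X_I\le Cv_p\sqrt{\Lambda_p}$, and Gaussian concentration gives
\[
 \P\{X_I>\lambda_p\}\le e^{-4(p-\ell)},\qquad\text{where }
 \lambda_p=Cv_p\sqrt{\Lambda_p+p-\ell}.
\]

Define the random projection
\[
 \Pi=\sum_{p\le\ell}\Pi_p+\sum_{p>\ell}\ \sum_{I:X_I>\lambda_p}\Pi_{p,I}.
\]
By Cauchy--Schwarz, $\E[\|\Pi_{p,I}\zeta\|^2\ind\{X_I>\lambda_p\}]\le
\sqrt3\operatorname{rank}(\Pi_{p,I})e^{-2(p-\ell)}$. With \eqref{slow}, this gives
\[
 \E\|\Pi\zeta\|^2\le C\sum_{p\le\ell}N_p+C\sum_{p>\ell}N_pe^{-2(p-\ell)}\le CN_\ell .
\]
For every $t$, again by \eqref{slow},
\[
 |\ip\zeta{h_t-\Pi h_t}|\le\sum_{p>\ell}\lambda_p\le Cv_\ell\sqrt{\Lambda_\ell}
 =C\sqrt{N_\ell}\,\epsilon_\ell .
\]
So (a) holds with $A=\|\Pi\zeta\|+C\sqrt{N_\ell}$.

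(b) Let $\mathcal B=\{\|g\|_*\le1\}$, and set $\epsilon_{-1}=C$, so that $\mathcal B$ lies in
a ball of radius $\epsilon_{-1}$. We have $\epsilon_{p-1}\le C\epsilon_p$. By (a), the
intersection of $\mathcal B$ with any ball of radius $\epsilon_{p-1}$ has Gaussian width at
most $C\sqrt{N_p}\epsilon_p$. By Sudakov's inequality it is covered by $\exp(CN_p)$ balls of
radius $\epsilon_p$. Iterate over $p=0,\dots,\ell$ and use
$\sum_{p\le\ell}N_p\le CN_\ell$. \qed

\subsubsection{Proof of Lemma \ref{lem:pack}}

Work on the grid formed by the first $s$ axes. Let $P$ be the sum of the $P_\bj$ over those
$\bj\in\J_\ell$ with $j_k\le m_k-1$ for all $k$. Replacing every $m_k$ by $m_k-1$ lowers each
$w_k(\ell)$ by at most $s$. So the sum has at least $cJ_\ell$ terms. For grid points $t,t'$,
put $\Gamma(t,t')=\ip{Ph_t}{Ph_{t'}}$. By \eqref{nondeg},
\begin{equation}\label{diag}
 \avg_t\Gamma(t,t)\ge c2^{-3\ell}J_\ell .
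\end{equation}

\noindent\textbf{Step 1: Counting pairs.}
This step follows \cite[Section 2]{BNU}. Let $a_k$ be the largest $j\le m_k$ for which $t_k$
and $t_k'$ lie in the same $j$-block, and let $u=\sum_ka_k-\ell$. Only indices with
$j_k\le a_k$ for all $k$ contribute to $\Gamma(t,t')$, each by at most $C2^{-3\ell}$. There
are none if $u<0$. Otherwise they satisfy $a_k-u\le j_k\le a_k$, so their number is at most
\[
 \prod_{k=2}^s\min\big(u+1,w_k(\ell)\big)\le\min\big\{(u+1)^{s-1},\,(u+1)J_\ell/\Lambda_\ell\big\}.
\]
Let $\lambda^2=\gamma2^{3\ell}\Lambda_\ell/J_\ell$, where the constant $\gamma>0$ is small
enough that $\lambda^2|\Gamma|\le(u+1)/2$ for $u\ge0$. The fraction of pairs $(t,t')$ with a
given $u\ge0$ is at most $C2^{-\ell-u}J_{\ell+u}$. Since $e^{1/2}<2$, \eqref{slow} yields
\begin{equation}\label{second}
 \avg_{t,t'}\Gamma^2e^{\lambda^2|\Gamma|}
 \le C2^{-7\ell}J_\ell\sum_{u\ge0}(u+1)^{3(s-1)}2^{-u}e^{u/2}\le C2^{-7\ell}J_\ell .
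\end{equation}

\noindent\textbf{Step 2: A random measure.}
Let $\zeta$ be standard Gaussian, and set
\[
 \mu_t=\exp\big(\lambda\ip\zeta{Ph_t}-\lambda^2\Gamma(t,t)/2\big),\qquad
 v=\avg_t(\mu_t-1)Ph_t .
\]
Then $\E\mu_t=1$, $\E\mu_t\mu_{t'}=e^{\lambda^2\Gamma(t,t')}$ and
$\E[\mu_t\ip\zeta{Ph_t}]=\lambda\Gamma(t,t)$. By \eqref{diag} and \eqref{second},
\[
 \E\ip\zeta v\ge c\lambda2^{-3\ell}J_\ell\ge c\sqrt{N_\ell}\,\epsilon_\ell,\qquad
 \E\|v\|^2=\avg_{t,t'}\Gamma(e^{\lambda^2\Gamma}-1)\le C\lambda^22^{-7\ell}J_\ell
 \le C\epsilon_\ell^2 .
\]
For $T\ge1$, the event $\mathcal E=\{\avg_t\mu_t\le T,\ \|v\|\le T\epsilon_\ell\}$ has
$\P(\mathcal E^c)\le C/T$. We have $|\ip\zeta v|\le\|P\zeta\|\|v\|$, and $P$ has rank at most
$CN_\ell$. So H\"older's inequality gives
$\E[|\ip\zeta v|\ind_{\mathcal E^c}]\le CT^{-1/4}\sqrt{N_\ell}\epsilon_\ell$. Fix a constant
$T$ so large that $\E[\ip\zeta v\ind_{\mathcal E}]\ge c\sqrt{N_\ell}\epsilon_\ell$.

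\smallskip\noindent\textbf{Step 3: The packing.}
Let $v_1,\dots,v_q$ be a maximal $c_1\epsilon_\ell$-separated subset of the values that $v$
takes on $\mathcal E$. On $\mathcal E$ we have
$\ip\zeta v\le\max_i|\ip\zeta{v_i}|+c_1\epsilon_\ell\|P\zeta\|$. Taking expectations,
\[
 c\sqrt{N_\ell}\,\epsilon_\ell\le T\epsilon_\ell\sqrt{2\log2q}+Cc_1\sqrt{N_\ell}\,\epsilon_\ell .
\]
For small $c_1$ and large $\ell$, this gives $\log q\ge c_0N_\ell$ with a constant $c_0>0$.
Let $f_i=-T^{-1}\avg_t\mu_th_t$, with the weights $\mu_t$ that produce $v_i$. Then
$f_i\in\F(1)$, $\|f_i\|_\infty\le1$ and $\|f_i\|_*\le1$ on this grid. For $i\ne j$,
\[
 \|f_i-f_j\|\ge\|P(f_i-f_j)\|=\|v_i-v_j\|/T\ge c\epsilon_\ell .
\]
By Lemma \ref{lem:split}(b), the $f_i$ are covered by $\exp(CN_{\ell-k})$ balls of radius
$\epsilon_{\ell-k}$. By \eqref{slow}, some constant $k$ satisfies
$CN_{\ell-k}\le c_0N_\ell/2$, and then $\epsilon_{\ell-k}\le C\epsilon_\ell$. Let $\Theta$
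consist of the $f_i$ in the fullest of these balls. \qed

\subsubsection{Proof of Lemma \ref{lem:local}}\label{pf:local}

\noindent\textbf{Step 1: The partition.}
On axis $k$, let $r_0$ be the largest integer with $3\cdot2^{r_0}-2\le n_k$. Starting from
each end, cut off successive intervals with $2^r$ points, $r=0,\dots,r_0-1$, and say that
they have rank $r$. The remaining central interval has rank $r_0$. An interval $I$ of rank
$r$ has $b\in[2^r,2^{r+2})$ points, and at least $2^r-1$ points lie on either side of it.

Let $I^*$ be $I$ with $\lceil2^{r-1}\rceil-1$ points added on each side. The position of any
point of $I^*$, counted from the nearer end of the axis, has order $2^r$. So the sets $I^*$
have bounded overlap. Call a point of an interval \emph{inner} if it is not an endpoint. By
sampling a smooth cutoff, we obtain a function $\varphi_I$ with values in $[0,1]$ that equals
$1$ at the inner points of $I$, vanishes except at the inner points of $I^*$, and has second
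differences at most $Cb^{-2}$ in absolute value.

Let $Q=\prod_{k\in S}I_k$ and $Q^*=\prod_{k\in S}I_k^*$, where $I_k$ has $b_k$ points, and let
$\omega_Q^2=|Q|^{-1}\sum_{Q^*}g_S^2$. Here $|Q|$ is the number of points. Only the bound on
$\|g_S\|_{*,Q}$ remains to be proved.

\smallskip\noindent\textbf{Step 2: Reduction to second differences.}
Let $\Delta_U$ be the product of the centered second differences in the coordinates
$k\in U$. On one axis with $b$ points, every function $h$ satisfies
\[
 h=\frac1b\sum_th(t)\,\big(bP_0\ind_{\{t\}}\big)
 +\frac1b\sum_{t\text{ inner}}b^2\Delta h(t)\,(h_t-P_0h_t).
\]
The functions $bP_0\ind_{\{t\}}$ and $h_t-P_0h_t$ have $\|\cdot\|_*$-norm at most $C$. Taking
tensor products,
\begin{equation}\label{sobolev}
 \|g_S\|_{*,Q}\le C\sum_{U\subseteq S}\frac{\prod_{k\in U}b_k^2}{|Q|}
 \sum_x\varphi_U(x)|\Delta_Ug_S(x)|,\qquad
 \varphi_U=\prod_{k\in U}\varphi_{I_k}\prod_{k\in S\setminus U}\ind_{I_k}.
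\end{equation}

\noindent\textbf{Step 3: Use of the shape constraint.}
The term $U=\emptyset$ is at most $C\omega_Q$. For $U\ne\emptyset$, \eqref{class} shows that
$\Delta_Uf_S\le0$ and $\Delta_U(f_0)_S\le0$. Therefore
\[
 |\Delta_Ug_S|\le-\Delta_Ug_S+2|\Delta_U(f_0)_S| .
\]
Summation by parts gives
$|\sum\varphi_U\Delta_Ug_S|\le C\prod_{k\in U}b_k^{-2}\sum_{Q^*}|g_S|$. So the first part
contributes at most $C\omega_Q$ to \eqref{sobolev}. The second differences of a hinge along
axis $k$ sum to at most $1/n_k\le1/b_k$, and the hinges in \eqref{class} are bounded by $1$.
So the second part contributes at most $CV(f_0)$. \qed

\smallskip
The last estimate involves only the values of $f_0$ on the design, and it holds for any order
of interaction. Thus $V(f_0)$ may be replaced by $V_{\rm design}(f_0)$, the infimum of $V$
over all members of $\F^{d,d}_{\rm TC}$ that agree with $f_0$ on the design. Every $f^*$
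allowed in \cite[Theorem 1]{KG} agrees on the design with a member of $\F$, by
\cite[Lemma 6]{KG}. This justifies the remark after Theorem \ref{thm:main}.

\subsubsection{Proof of Lemma \ref{lem:entropy}}

By \eqref{anova}, every $h\in\G$ is a sum of boundedly many functions, each of at most $s$
fixed variables and of $\|\cdot\|_*$-norm at most $C$. These functions are uniformly
Lipschitz, so their $L^2$ distances are uniformly approximated on fine grids. On a
sufficiently fine grid with equal sides, $N_\ell=2^\ell(1+\ell)^{s-1}$, and
$\epsilon_\ell=2^{-2\ell}(1+\ell)^{1/2}$ if $s\ge2$, while $\epsilon_\ell=2^{-2\ell}$ if
$s=1$. In both cases $N_\ell\asymp H(\epsilon_\ell)$, and Lemma \ref{lem:split}(b) gives the
first claim.

Now let $\|h\|_*\le2$ on a $d$-dimensional grid. The function $P_\bj h$ is multi-affine on
boxes of relative size at least $c2^{-|\bj|}$. Hence, by \eqref{hinge},
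\[
 \|P_\bj h\|_\infty\le C2^{|\bj|/2}\min\big(\|h\|,2^{-3|\bj|/2}\big)
 \le C2^{-|\bj|/10}\|h\|^{3/5}.
\]
Summing over $\bj$ and refining the grid, we get $\|h\|_\infty\le C\|h\|_2^{3/5}$ on the
cube. Therefore $\log\mathcal N(\epsilon,\G,\|\cdot\|_\infty)\le CH(c\epsilon^{5/3})$, which
is integrable at $0$. Since $\G$ is bounded, the second claim follows. \qed

\subsubsection{Proof of Lemma \ref{lem:scatter}}

Choose coordinates in which $B=[0,1]^d$ and $B^*=[-2,3]^d$, and take $1/(4\eta)$ to be an
integer. On $B^*$, each of $f$ and $f_0$ is a multi-affine function minus a nonnegative
mixture of the functions
\[
 \phi(z)=\prod_{k\in S}(z_k-u_k)_+,\qquad S\ne\emptyset,\ u\in[-2,3)^S .
\]
Call $\phi$ \emph{active} if $0<\max_{k\in S}u_k<1$. The other $\phi$ are multi-affine on
$B$, and the active ones have $\|\phi\|_{*,B}\le C$.

The set $X$ contains a point $a^0\in[2,3]^d$. For each $k$, it also contains a point $a^k$
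with $a_k^k\in[-2,-1]$ and $a_j^k\in[3/4,1]$ for $j\ne k$. Define linear functionals as
follows. Let $L_0h$ be $h(a^0)$ minus the value at $a^0$ of the multi-affine interpolant of
$h$ on $\{0,1/2\}^d$. Let $L_kh$ be $h(a^k)$ minus the value at $a^k$ obtained by linear
extrapolation along the $k$th coordinate, from the two points with $z_k=0$ and $z_k=1$. Then
$L=L_0+\dots+L_d$ annihilates multi-affine functions, and
\[
 |Lh|\le C\Big(\sup_B|h|+\max_X|h|\Big).
\]

By convexity, $L_k\phi\ge0$ for $k\ge1$. Also,
$L_0\phi=\prod_{k\in S}(a_k^0-u_k)_+-\prod_{k\in S}e_k$, where $e_k$ is the linear
extrapolation of the $k$th hinge from $0$ and $1/2$. Since $0\le e_k\le(a_k^0-u_k)_+$, we have
$L_0\phi\ge0$. Now let $\phi$ be active, and let $u_k$ be the largest coordinate of $u$. If
$u_k\ge1/2$, then $e_k=0$ and $L_0\phi\ge1$. If $u_k<1/2$, then
\[
 L_k\phi=-a_k^k(1-u_k)\prod_{j\in S\setminus\{k\}}(a_j^k-u_j)\ge4^{-d}.
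\]
Thus the mass of the active functions is at most $C|Lf|$ in the mixture for $f$, and at most
$C|Lf_0|$ in the mixture for $f_0$.

Since $f_0$ is uniformly within $V(f_0)$ of a multi-affine function, $|Lf_0|\le CV(f_0)$. Let
$g=f-f_0$. On $B$, the function $g$ is a multi-affine function plus a function of
$\|\cdot\|_*$-norm at most $C(|Lg|+V(f_0))$. Bounding the multi-affine part by its sup norm,
we obtain
\[
 \|g\|_{*,B}\le C\Big(\sup_B|g|+\max_X|g|+V(f_0)\Big),
\]
with $C$ independent of $\eta$. On the other hand, the Lipschitz bound gives
$\sup_B|g|\le\max_X|g|+C\eta\|g\|_{*,B}$. The norm $\|g\|_{*,B}$ is finite, so for small
$\eta$ the last term can be absorbed. \qed

\end{document}
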